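\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Analytic spread of divisorial filtrations by localization]{Analytic spread of divisorial filtrations by localization of the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky proved that a $\QQ$-divisorial filtration $\{I_n\}$ on a two dimensional normal excellent local ring $R$ has analytic spread two exactly when the maximal ideal is associated to some $I_n$, and that it is then associated to $I_n$ for all large $n$. We give a short proof of this theorem which works in every dimension. The main step shows that a Veronese subring of the Rees algebra becomes a finitely generated $R$-algebra when one explicit element is inverted. The analytic spread is then read off from an affine domain. The proof needs no projective model, ample divisor or section ring, and no theorem on the dimension of subalgebras of affine algebras.
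\end{abstract}

\maketitle

\section{Introduction}

\subsection{Analytic spread of ideals and of filtrations}
Let $R$ be a Noetherian local ring with maximal ideal $m_R$ and residue field $k$. A filtration $\mathcal I=\{I_n\}$ on $R$ is a chain of ideals $R=I_0\supset I_1\supset\cdots$ with $I_mI_n\subset I_{m+n}$. Its Rees algebra, fiber cone and analytic spread are
$$
R[\mathcal I]=\sum_{n\ge 0}I_nt^n\subset R[t],\qquad
F(\mathcal I)=\bigoplus_{n\ge 0}I_n/m_RI_n,\qquad
\ell(\mathcal I)=\dim F(\mathcal I).
$$
Thus $F(\mathcal I)=R[\mathcal I]/m_RR[\mathcal I]$. For the powers of an ideal $I$ one recovers the usual analytic spread $\ell(I)$. McAdam's theorem (\cite{McA}, \cite[Theorem 5.4.6]{HS}) says that, when $R$ is formally equidimensional, $\ell(I)=\dim R$ exactly when $m_R$ is associated to the integral closure of some power of $I$.

\subsection{Divisorial filtrations}
Now let $R$ be a local domain with quotient field $K$. Let $\nu$ be a valuation of $K$ with value group $\ZZ$ which is nonnegative on $R$. Write $V_\nu$, $m_\nu$ and $\kappa(\nu)$ for its valuation ring, maximal ideal and residue field. The prime $P=m_\nu\cap R$ is the center of $\nu$, and $\nu$ is called divisorial if $\kappa(\nu)$ has transcendence degree ${\rm ht}(P)-1$ over the residue field of $R_P$. An $m_R$-valuation is a divisorial valuation with center $m_R$.

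For $\lambda\in\RR_{\ge0}$ put $I(\nu)_\lambda=\{g\in R\mid \nu(g)\ge\lambda\}$. A filtration is $\QQ$-divisorial if it has a presentation
\begin{equation}\label{eqPres}
I_n=I(\nu_1)_{na_1}\cap\cdots\cap I(\nu_s)_{na_s}\qquad(n\in\NN)
\end{equation}
with divisorial valuations $\nu_i$ and coefficients $a_i\in\QQ_{>0}$. We allow $s=0$, which gives $I_n=R$ for all $n$. The Rees algebra of such a filtration is often not Noetherian. Cutkosky showed that McAdam's theorem nevertheless has the following analogue.

\begin{Theorem}[{\cite[Theorems 1.5 and 7.1]{C1}}]\label{ThmC}
For a $\QQ$-divisorial filtration $\mathcal I=\{I_n\}$ on a two dimensional normal excellent local ring $R$, these conditions are equivalent.
\begin{enumerate}
\item[1)] $\ell(\mathcal I)=2$.
\item[2)] $m_R\in\Ass(R/I_n)$ for some $n$.
\item[3)] $m_R\in\Ass(R/I_n)$ for all sufficiently large $n$.
\end{enumerate}
\end{Theorem}

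\subsection{Earlier proofs}
The implication from 1) to 3) goes back to Cutkosky and Sarkar \cite{CS}. The hard implication is from 2) to 1). In \cite{C1} it is obtained from resolution of singularities, Zariski decomposition and bounds on the cohomology of nef divisors. It was extended to higher dimension using resolution in \cite{C2}, and using alterations in \cite{C3}.

The simplest proof we know of is Cutkosky's recent one \cite{C5}, which applies to all Noetherian local rings. It selects an $m_R$-valuation $\nu$ that cannot be omitted from (\ref{eqPres}), and considers a quotient $C$ of $F(\mathcal I)$ which lies in the associated graded ring ${\rm gr}_\nu(R)$. For an excellent domain of dimension $d$ it then takes three steps.
\begin{enumerate}
\item[a)] The valuation $\nu$ is realized by a divisor $E$ on a normal projective model, and a suitable ample divisor is used to embed ${\rm gr}_\nu(R)$ in a finitely generated section ring of $E$ (\cite[Lemma 3.2]{C5}).
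\item[b)] The ring $C$ is shown to contain $d$ algebraically independent elements.
\item[c)] A theorem of Kemper and Trung on subalgebras of finitely generated algebras (\cite[Corollary 4.7]{KT}) turns a) and b) into $\dim C\ge d$.
\end{enumerate}
Step b) alone is not enough: the graded domain $k+t\,k(y)[t]$ has transcendence degree two and dimension one.

\subsection{Summary of results and outline of the proof}
We prove Theorem \ref{ThmC} for excellent local domains of any dimension (Theorem \ref{ThmMain}), replacing a), b) and c) by one equality of rings.

Let $\nu$ be as above, with coefficient $a$, which we may assume to be an integer. Let $\mathcal J$ be the filtration defined by the other valuations. Take a finitely generated $R$-algebra $T\subset V_\nu$ on which the center of $\nu$ is generated by one element $\pi$, and form the polynomial ring $A=T[\pi^at]$. Then
$$
R[\mathcal I]=R[\mathcal J]\cap A .
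$$
Since $\nu$ cannot be omitted, $R[\mathcal J]$ has an element outside $A$. From it we write down an element $b\in R[\mathcal I]\setminus\pi A$ with
$$
R[\mathcal I][1/b]=A[1/b].
$$
So a localization of the fiber cone maps onto $(A/\pi A)[1/b]$, which is an affine domain of dimension $d$. This is Proposition \ref{PropMain}.

The equality of localizations, and its use in place of a), b) and c), are the contribution of this paper. The surrounding argument is that of \cite{C5}. In particular, \cite{C5} already has the choice of $\nu$, the balancing of exponents in a product $f^px^q$, the proof of Lemma \ref{LemmaCut}, and the use of powers of $f$ to obtain 3). Lemma \ref{LemmaBound} is \cite[Lemma 3.6]{CS}, and we include a proof. It is well known that a subalgebra of an affine domain becomes finitely generated after inverting some element (see \cite[Proposition 2.8]{DK}, and \cite{On} for relative versions). What matters here is that the element lies outside a prescribed prime. In the setting of Theorem \ref{ThmC}, the scheme ${\rm Proj}(R[\mathcal I])$ is known to be of finite type over $R$, by a theorem of Russo reproved in \cite{C4}. We use none of these finite generation results.

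Section \ref{SecUpper} gives the upper bounds on $\ell(\mathcal I)$, Section \ref{SecLoc} gives the lower bound, and Section \ref{SecMain} combines them. Section \ref{SecExt}, which is not needed for Theorem \ref{ThmC}, treats arbitrary local rings and real coefficients. We do not address the separate theorem of \cite{C1} on the Hilbert function of $F(\mathcal I)$.

\subsection{Notation and standard facts}
Local rings are Noetherian, $\NN$ includes $0$, and $\lceil\lambda\rceil$ is the least integer $\ge\lambda$. We quote the following textbook results.
\begin{enumerate}
\item[(F1)] The dimension of a finitely generated domain over a field is its transcendence degree (\cite[Theorem 5.6]{Mat}).
\item[(F2)] An integral extension preserves dimension, and a strict chain of primes in the larger ring contracts to a strict chain (\cite[Theorems 9.3 and 9.4]{Mat}).
\item[(F3)] $\ell(L)\le\dim R$ for a proper ideal $L$ of a local ring $R$ (\cite[Proposition 5.1.6]{HS}).
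\item[(F4)] If $R$ is a local domain, $T\subset K$ is a finitely generated $R$-algebra and $Q$ is a prime of $T$ over $m_R$, then ${\rm ht}(Q)+\trdeg_k(T/Q)\le\dim R$ (\cite[Theorem 15.5]{Mat}).
\item[(F5)] A domain which is finitely generated over an excellent ring has finite normalization, and complete local rings are excellent (\cite[Scholie 7.8.3]{EGA}).
\end{enumerate}

\section{Upper bounds for the analytic spread}\label{SecUpper}

In this section $R$ is any local ring and $\mathcal I=\{I_n\}$ is any filtration with $I_1\ne R$.

\begin{Lemma}\label{LemmaBound}
$\ell(\mathcal I)\le\dim R$.
\end{Lemma}

\begin{proof}
Let $P_0\subsetneq\cdots\subsetneq P_r$ be primes of $R[\mathcal I]$ containing $m_R$. For large $c$ their contractions to $S=R[I_1t,\ldots,I_ct^c]$ are distinct. Put $e=c!$ and $L=\sum_{i=1}^cI_i^{e/i}$. Then $S$ is integral over its subring $R[Lt^e]$, so the contractions to $R[Lt^e]$ are distinct by (F2). Hence $r\le\ell(L)\le\dim R$ by (F3).
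\end{proof}

\begin{Lemma}\label{LemmaCut}
Suppose that $x\in m_R$ satisfies $I_n:x=I_n$ for all $n$. Then $m_R\notin\Ass(R/I_n)$ for all $n$, and $\ell(\mathcal I)\le\dim R/xR$.
\end{Lemma}

\begin{proof}
The first claim holds because $x$ is a nonzerodivisor on $R/I_n$. We have $I_n\cap xR=xI_n\subset m_RI_n$, so $\mathcal I$ has the same fiber cone as the filtration $\{I_n(R/xR)\}$ on $R/xR$. Now apply Lemma \ref{LemmaBound}.
\end{proof}

\section{Localization of the Rees algebra}\label{SecLoc}

In this section $R$ is an excellent local domain of dimension $d$, and $\nu$ is an $m_R$-valuation. The first lemma is the standard fact that $\nu$ is the order of vanishing along a principal divisor on an affine model.

\begin{Lemma}\label{LemmaChart}
There are a finitely generated $R$-algebra $T\subset V_\nu$ and an element $\pi\in T$ with $\nu(\pi)=1$ such that
\begin{enumerate}
\item[1)] $\{g\in T\mid\nu(g)\ge j\}=\pi^jT$ for all $j\in\NN$, and
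\item[2)] $T/\pi T$ is a finitely generated $k$-domain of transcendence degree $d-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $y_1,\ldots,y_{d-1}\in V_\nu$ whose residues are algebraically independent over $k$. The normalization $T_0$ of $R[y_1,\ldots,y_{d-1}]$ lies in $V_\nu$, and is finitely generated over $R$ by (F5). The nonzero prime $Q=m_\nu\cap T_0$ has $\trdeg_k(T_0/Q)=d-1$, so it has height one by (F4). Thus $(T_0)_Q$ is a discrete valuation ring of $K$ contained in $V_\nu$, and so equals $V_\nu$.

Pick $\pi\in Q$ with $\nu(\pi)=1$. As $Q$ is finitely generated, $hQ\subset\pi T_0$ for some $h\in T_0\setminus Q$. Then $T=T_0[1/h]$ satisfies $m_\nu\cap T=QT=\pi T$. This gives 2), and gives 1) by induction on $j$.
\end{proof}

\begin{Proposition}\label{PropMain}
Let $\mathcal J=\{J_n\}$ be any filtration on $R$, let $a\in\QQ_{>0}$, and define $\mathcal I=\{I_n\}$ by $I_n=J_n\cap I(\nu)_{na}$. If $\mathcal I\ne\mathcal J$, then
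\begin{enumerate}
\item[1)] $m_R\in\Ass(R/I_n)$ for all sufficiently large $n$, and
\item[2)] $\ell(\mathcal I)=d$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By hypothesis there are $c>0$ and $f\in J_c$ with $\nu(f)<ca$.

We first prove 1). The element $f^{\lceil n/c\rceil}$ lies in $J_n$ and has value at most $(n/c+1)\nu(f)$, which is less than $na$ for large $n$. For such $n$ the submodule $J_n/I_n$ of $R/I_n$ is nonzero. It is killed by $m_R^{\lceil na\rceil}$, so $m_R\in\Ass(R/I_n)$.

We now prove 2). For $e\ge1$ the ring $F(\mathcal I)$ is integral over its subring $F(\{I_{en}\})$, so they have the same dimension. Replacing $J_n$, $a$, $f$ by $J_{en}$, $ea$, $f^e$, we may therefore assume that $a$ is an integer.

Take $T$ and $\pi$ from Lemma \ref{LemmaChart}, and let
$$
A=T[\pi^at]=\sum_{n\ge0}\pi^{na}Tt^n\subset K[t].
$$
This is a polynomial ring in one variable over $T$. For $g\in R$ we have $gt^n\in A$ exactly when $\nu(g)\ge na$, and $gt^n\in\pi A$ exactly when $\nu(g)>na$. Hence $m_R\subset\pi A$ and
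\begin{equation}\label{eqInt}
R[\mathcal I]=R[\mathcal J]\cap A.
\end{equation}

Choose generators $\xi_1,\ldots,\xi_r$ of the $R$-algebra $A$, each lying in $K$ or in $Kt$. Since $0\ne f\in J_1$, we can clear denominators to find a nonzero $x\in m_R$ with $x\xi_i\in R[\mathcal J]$ for all $i$. Define positive integers $p,q$ and an element $b\in R[\mathcal J]$ by
$$
p=\nu(x),\qquad q=ca-\nu(f),\qquad b=(ft^c)^px^q.
$$
Then $\nu(f^px^q)=p\nu(f)+qp=pca$, so $b\in A\setminus\pi A$. Further,
$$
b\xi_i=(ft^c)^p\,x^{q-1}\,(x\xi_i)\in R[\mathcal J]\quad\mbox{for all }i.
$$
By (\ref{eqInt}), the element $b$ and all the $b\xi_i$ lie in $R[\mathcal I]$. Therefore
$$
R[\mathcal I][1/b]=A[1/b].
$$

As $m_R\subset\pi A$, it follows that $F(\mathcal I)[1/b]$ maps onto $(A/\pi A)[1/b]$. The ring $A/\pi A$ is a polynomial ring in one variable over $T/\pi T$, and $b$ is nonzero in it. So $(A/\pi A)[1/b]$ is a finitely generated $k$-domain of transcendence degree $d$, and $\ell(\mathcal I)\ge d$ by (F1). Lemma \ref{LemmaBound} gives equality.
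\end{proof}

\section{Analytic spread and associated primes}\label{SecMain}

\begin{Theorem}\label{ThmMain}
Let $R$ be an excellent local domain of dimension $d$, and let $\mathcal I=\{I_n\}$ be a $\QQ$-divisorial filtration on $R$ with $I_1\ne R$. Then these conditions are equivalent.
\begin{enumerate}
\item[1)] $\ell(\mathcal I)=d$.
\item[2)] $m_R\in\Ass(R/I_n)$ for some $n$.
\item[3)] $m_R\in\Ass(R/I_n)$ for all sufficiently large $n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose a presentation (\ref{eqPres}) with $s$ as small as possible. Then $s\ge1$.

Suppose that some $\nu_i$ has center $m_R$. The remaining valuations define a filtration $\mathcal J$, and $\mathcal J\ne\mathcal I$ by the minimality of $s$. By Proposition \ref{PropMain}, all three conditions hold.

Suppose that no $\nu_i$ has center $m_R$. By prime avoidance there is an $x\in m_R$ with $\nu_i(x)=0$ for all $i$. Then $I_n:x=I_n$ for all $n$, and $\dim R/xR<d$ since $x\ne0$. By Lemma \ref{LemmaCut}, all three conditions fail.
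\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
If $I_1\ne R$, apply Theorem \ref{ThmMain} with $d=2$. Otherwise $I_n=R$ for all $n$ and $F(\mathcal I)=k[t]$, so all three conditions fail.
\end{proof}

\section{Arbitrary local rings and real coefficients}\label{SecExt}

Let $R$ be any local ring of dimension $d$. Following \cite{C5}, a divisorial valuation of $R$ means a divisorial valuation of $R/P$, for a minimal prime $P$ with $\dim R/P=d$, given the value $\infty$ on $P$. Passing to the completion, as in \cite[Lemma 3.1]{C5}, we recover the general theorem of that paper.

\begin{Theorem}[{\cite[Theorem 1.2]{C5}}]
Theorem \ref{ThmMain} holds for every local ring $R$.
\end{Theorem}

\begin{proof}
In the proof of Theorem \ref{ThmMain}, choose $x$ to avoid the minimal primes of $R$ as well. The proof of 1) of Proposition \ref{PropMain} needs no change. It remains to show that $\ell(\mathcal I)\ge d$ in the situation of that proposition.

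The local homomorphism $R\to V_\nu$ extends to the completions. Let $R'$ be the image of $\hat R$ in $\hat V_\nu$, and let $\rho:R\to R'$ be the induced map. Then $R'$ is a complete local domain of dimension at most $d$, and is excellent by (F5). The valuation of $\hat V_\nu$ restricts to a valuation $\nu'$ of the quotient field of $R'$ with center $m_{R'}$, value group $\ZZ$ and residue field $\kappa(\nu)$. Apply (F4) to the center of $\nu'$ on $R'[y_1,\ldots,y_{d-1}]$, where the $y_i$ lift a transcendence basis of $\kappa(\nu)$ over $k$. This gives $\dim R'=d$, so $\nu'$ is an $m_{R'}$-valuation.

We have $R'=\rho(R)+m_R^jR'$ for all $j$, and $m_R^{\lceil na\rceil}J_n\subset I_n$. Hence $J_nR'=\rho(J_n)+I_nR'$, and so $J_nR'\cap I(\nu')_{na}=I_nR'$. Also $\rho(f)\in J_cR'\setminus I_cR'$. By Proposition \ref{PropMain}, the fiber cone of $\{I_nR'\}$ has dimension $d$. It is a quotient of $F(\mathcal I)$, so $\ell(\mathcal I)\ge d$.
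\end{proof}

Theorem \ref{ThmMain} can fail for real coefficients (\cite[Example 1.5]{C2}). Since $\mathcal J$ is arbitrary in Proposition \ref{PropMain}, we can say exactly when the analytic spread is maximal in that case.

\begin{Proposition}
Let $R$ be an excellent local domain of dimension $d$. Let $\mathcal I$ be given by (\ref{eqPres}) with $s\ge1$ and $a_i\in\RR_{>0}$, where no $\nu_i$ can be omitted. Then $\ell(\mathcal I)=d$ if and only if some $\nu_i$ has center $m_R$ and $a_i\in\QQ$.
\end{Proposition}

\begin{proof}
Proposition \ref{PropMain} shows that the condition is sufficient. Suppose that it fails. Choose a nonzero $x\in m_R$ outside all the centers which differ from $m_R$. Let $n>0$ and $0\ne g\in I_n\cap xR$. For each $i$, either $\nu_i(x)=0$, or $a_i$ is irrational and so $\nu_i(g)>na_i$. In both cases $\nu_i(g^j/x)\ge jna_i$ for large $j$. Thus $g^j\in xI_{jn}\subset m_RI_{jn}$ for large $j$.

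The kernel of the surjection $F(\mathcal I)\to F(\{I_n(R/xR)\})$ is generated by the classes of such elements $g$, so it consists of nilpotents. By Lemma \ref{LemmaBound}, $\ell(\mathcal I)\le\dim R/xR<d$.
\end{proof}

\end{document}
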